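\documentclass[pra,aps,twocolumn,english]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{babel}
\usepackage{latexsym}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\qed}{{\hfill$\Box$}}
\newenvironment{proof}{\noindent \textbf{{Proof~} }}{\qed}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\epsilon}
\def\bbE{\mathbb{E}}
\def\bbZ{\mathbb{Z}}
\def\cD{{\cal D}}
\def\cJ{{\cal J}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\proj}[1]{| #1 \rangle\!\langle #1 |}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Quantum error correcting codes beyond the hashing bound based on coherent addressing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Codes built from a classical linear code and a two-universal hash function (P-CSS codes) attain the hashing bound on Pauli channels. For the depolarizing channel this bound is known to be the quantum capacity when the error probability is $p\leq 0.0444$. It is known to be exceeded only for $p>0.1838\ldots$, the point at which the maximally mixed input ceases to be a local optimum at every blocklength. In this paper we concatenate P-CSS codes with an explicit non-stabilizer inner code, and prove that the resulting rates exceed the hashing bound for every $p\geq 0.151$. The onset of superadditivity is therefore not given by the local threshold. The result follows from a single-letter criterion which applies to all qubit Pauli channels. For independent bit and phase flips it lowers the corresponding error rate from $0.1069$ to $0.09$. The gains in rate are strictly positive but very small.
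\end{abstract}

\maketitle

\section{Introduction}

A qubit Pauli channel with error distribution $P$ can carry quantum information at any rate below the hashing bound $1-H(P)$~\cite{BDSW96}. Luo~\cite{Luo08} showed that this rate is reached by P-CSS codes, the Calderbank-Shor-Steane codes obtained by running a classical error correcting code and a privacy amplification protocol~\cite{RK05} coherently. To do better, a code must be degenerate: it must make distinct errors hard to tell apart, so that the receiver is spared the cost of identifying them. Degenerate codes are known to beat hashing on very noisy channels~\cite{DSS98,SS07,FW08,BL21}, and recent constructions have considerably enlarged the range of noise in which the capacity is known to be positive~\cite{Agarwal26,Ahmed26}.

How little noise is enough for hashing to be beaten? Consider the depolarizing channel with total error probability $p$, whose hashing bound vanishes at $p\approx0.1893$. Bhalerao et al.~\cite{Bhalerao26} and Mao and Fang~\cite{MF26} proved that hashing is optimal at low noise, in particular for $p\leq 0.0444$~\cite{Bhalerao26}. Lyu and He~\cite{LH26} proved its optimality among stabilizer codes on a longer interval. In the other direction, Khodaiemehr and Feng~\cite{KF26} and Das~\cite{Das26} showed that a code with one long parity check, from a family studied in~\cite{Kann26}, beats hashing whenever
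$$
p>p_{\rm loc}=0.1838\ldots
$$
They also showed that for $p\leq p_{\rm loc}$ the maximally mixed input is a strict local maximizer of the coherent information at every blocklength. To our knowledge no code is known to beat hashing below $p_{\rm loc}$, which makes $p_{\rm loc}$ the natural candidate for the point where hashing stops being optimal.

In this paper we rule out that candidate. We place an explicit inner code, which we call an \emph{addressed code}, between a P-CSS code and the channel. Our main result is that the concatenated codes exceed the hashing bound of the depolarizing channel for all $p\geq0.151$. At this noise level the hashing rate is about $0.148$, compared with about $0.020$ at $p_{\rm loc}$. Das~\cite{Das26} designed channels with eight-dimensional input for which local optimality at all blocklengths does not imply global optimality. Our result shows that the depolarizing channel itself behaves in this way.

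The inner codes are not stabilizer codes, and they are not small perturbations of the maximally mixed input. After the channel their output is exponentially close to maximally mixed, so almost no output entropy is lost. Errors become confusable on a rare event, and this lowers the entropy of the environment. We show that the second effect can be exponentially larger than the first.

Section II defines the codes and gives two examples. Section III proves a lower bound on their rate at finite blocklength. In Section IV we turn this bound into a single-letter criterion and evaluate it on specific channels. Section V lists the limitations of the result and some open problems.

\section{Quantum codes based on coherent addressing}

\subsection{Pauli channels and P-CSS codes}

We label the Pauli matrices by $e\in\bbZ_2^2$, with $\sigma_{00}=I$, $\sigma_{10}=X$, $\sigma_{01}=Z$ and $\sigma_{11}=Y$. The product $\sigma_e\sigma_f$ equals $\sigma_{e+f}$ up to a phase. A distribution $P=(p_e)$ defines the channel
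$$
\cN(\rho)=\sum_{e\in\bbZ_2^2}p_e\,\sigma_e\rho\,\sigma_e .
$$
For $g\neq00$ we have
\be
\cN(\sigma_g)=\lambda_g\sigma_g,\qquad \lambda_g=2(p_{00}+p_g)-1 .
\label{lambda}
\ee
For a string $e=(e_1,\ldots,e_k)$ of labels we write $\sigma_e=\sigma_{e_1}\otimes\cdots\otimes\sigma_{e_k}$ and $p(e)=p_{e_1}\cdots p_{e_k}$. The maximally mixed state of $k$ qubits is $\pi_k$, and $\ket{\Phi_k}$ is the standard state of $k$ ebits. Entropies and $\log$ are taken to base two.

A P-CSS code~\cite{Luo08} is specified by a linear code $C\subseteq\bbZ_2^L$ and a realization $F$ of an affine two-universal hash function on $C$. The codeword for the message $s$ is the uniform superposition of the basis vectors $\ket z$ with $z\in C$ and $F(z)=s$. We allow a fixed Pauli operator to be applied after encoding. This changes only the signs of the stabilizers.

\subsection{The addressed code construction}

Fix a label $g\neq00$ and two positive integers $w$ and $m$, and set
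$$
M=2^m,\qquad k=wM,\qquad n=k+m .
$$
We divide $k$ \emph{data} qubits into $M$ disjoint blocks of $w$ qubits, indexed by $x\in\bbZ_2^m$. Let $g_x$ be the string which equals $g$ on block $x$ and $00$ elsewhere, and let $G_x=\sigma_{g_x}$. The $G_x$ are commuting Hermitian unitaries.

The remaining $m$ qubits form the \emph{address}. The encoder prepares a uniform superposition of all addresses and applies $G_x$ to the data when the address is $x$, in the manner of a query to a quantum memory~\cite{GLM08}. This defines the isometry
\be
J\ket\varphi=\frac1{\sqrt M}\sum_{x\in\bbZ_2^m}G_x\ket\varphi\otimes\ket x .
\label{encoder}
\ee
Its range is the $[[n,k]]$ \emph{addressed code} with parameters $(g,w,m)$. Writing $\cJ(\cdot)=J\cdot J^\dagger$, the maximally mixed state on the code is
\be
\rho=\cJ(\pi_k)=\frac1{2^kM}\sum_{x,x'}G_xG_{x'}\otimes\ket x\!\bra{x'} .
\label{codestate}
\ee

The complete code is a concatenation. Alice first encodes her message with a P-CSS code of length $k\ell$. She then applies $J$ to each of the $\ell$ groups of $k$ qubits, and sends the resulting $n\ell$ qubits through $\cN$.

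\subsection{Examples}

When $\sigma_g=Z$ the encoder acts on basis vectors as
$$
J\ket z=\ket z\otimes\frac1{\sqrt M}\sum_x(-1)^{z[x]}\ket x ,
$$
where $z[x]$ is the parity of $z$ on block $x$. All $M$ block parities are thus stored in the signs of a state of only $m$ qubits.

For $m=1$ the code is the $+1$ eigenspace of $G_0G_1\otimes X$. Up to single-qubit Clifford operations, this is the code with one parity check of weight $2w+1$ used in~\cite{Kann26,KF26,Das26}.

For $m\geq2$ and $x\neq x'$, the Pauli operator $G_xG_{x'}\otimes X^{x+x'}$ has expectation $2/M$ in the state (\ref{codestate}). In the maximally mixed state on a stabilizer code every Pauli operator has expectation $0$ or $\pm1$. The addressed code is therefore not a stabilizer code. The gain found below arises when $m$ grows in proportion to $w$.

\section{Entanglement transmission with addressed codes}

Alice holds one half of $\ket{\Phi_K}$, and a reference system $R$ holds the other. She encodes her half into $N$ qubits and sends each through $\cN$, after which Bob decodes. The error of the code is the trace distance between the final state and $\Phi_K$. A rate $r$ is \emph{achievable} by a family of codes if the family contains a sequence with $N\to\infty$, $K\geq rN$ and error tending to zero. The quantum capacity $Q(\cN)$ is the supremum of the rates achievable by arbitrary codes.

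The outer code sees the channel $\cN^{\otimes n}\circ\cJ$. Its coherent information at the maximally mixed input is
$$
I_c=S(\omega^B)-S(\omega^{RB}),\quad
\omega^{RB}=(\id\otimes\,\cN^{\otimes n}\circ\cJ)(\Phi_k).
$$
We bound $I_c$ in terms of one classical random variable. Let $e_1,\ldots,e_w,f_1,\ldots,f_m$ be independent with distribution $P$, and define
\be
\Xi=\prod_{i=1}^w\frac{p_{e_i+g}}{p_{e_i}}\;\prod_{j=1}^m\frac1{2p_{f_j}} .
\label{Xi}
\ee
The first product is the likelihood ratio for shifting the errors on one data block by $g$. The second compares the improbability of the address error with the dimension of the address.

\begin{thm}\label{finite}
For a Pauli channel $\cN$, an addressed code with parameters $(g,w,m)$, and any $\gamma>0$,
$$
I_c\geq n\,[1-H(P)]+\Gamma,
$$
where
\be
\Gamma=\tfrac12\Pr[\,\Xi\geq1/\gamma\,]-\gamma-m\lambda_g^{2w}.
\label{Gamma}
\ee
Every positive rate below $1-H(P)+\Gamma/n$ is achievable by concatenating this code with outer P-CSS codes.
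\end{thm}

\begin{proof}
As in~\cite{Bhalerao26,MF26,KF26}, we measure the two entropies against their values for the maximally mixed input on $n$ qubits, which are $n$ and $nH(P)$. The argument has four steps.

1. We begin with Bob's entropy. Put $\mu=\lambda_g^{2w}$, so that $0\leq\mu\leq1$. The terms $x=x'$ of (\ref{codestate}) add up to $\pi_n$. For $x\neq x'$ the operator $G_xG_{x'}$ is $\sigma_g$ on exactly $2w$ qubits, and by (\ref{lambda}) the noise on the data multiplies it by $\mu$. Hence
$$
(\cN^{\otimes k}\otimes\id)(\rho)=(1-\mu)\pi_n+\mu\rho .
$$
The noise on the address fixes $\pi_n$, so
$$
\omega^B=(1-\mu)\pi_n+\mu\rho',\qquad \rho'=(\id\otimes\,\cN^{\otimes m})(\rho).
$$
The state $\rho'$ is a mixture of unitary conjugates of $\rho$, and $S(\rho)=k$. Concavity of the entropy gives $S(\rho')\geq k$, and then
\be
S(\omega^B)\geq(1-\mu)n+\mu k=n-m\lambda_g^{2w}.
\label{bob}
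\ee

2. Next we describe $\omega^{RB}$. Let $\ket\psi=(I\otimes J)\ket{\Phi_k}$. If the data suffer the error $e$ and the address suffers the error $f$, the state becomes
$$
\ket{\psi_{e,f}}=(I\otimes\sigma_e\otimes\sigma_f)\ket\psi .
$$
Thus $\omega^{RB}$ is the average of a pure state ensemble with probabilities $p(e)p(f)$. The Shannon entropy of these probabilities is $nH(P)$.

For $h\in(\bbZ_2^2)^k$ let $\ket{\Phi^h}=(I\otimes\sigma_h)\ket{\Phi_k}$. These vectors form the Bell basis of the reference and the data. The vectors $\ket{\Phi^h}\ket{x'}$ are therefore an orthonormal basis of $RB$. Let $u\in\bbZ_2^m$ be the bit flip part of $f$. By (\ref{encoder}),
\be
\ket{\psi_{e,f}}=\frac1{\sqrt M}\sum_x\zeta_{e,f,x}\,\ket{\Phi^{e+g_x}}\ket{x+u},
\label{expansion}
\ee
where each $\zeta_{e,f,x}$ is a phase. The $M$ terms are distinct basis vectors, and each has squared amplitude $1/M$.

3. Give the basis vector $\ket{\Phi^h}\ket{x'}$ the weight
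$$
\tau(h,x')=\gamma\,p(h)/M .
$$
These weights sum to $\gamma$. Lemma~\ref{overlap} below, together with (\ref{expansion}), yields
\begin{align*}
&nH(P)-S(\omega^{RB})+\gamma\\
&\quad\geq\frac1{2M}\sum_x\sum_{e,f}\min\Big\{p(e)p(f),\,\frac{\gamma\,p(e+g_x)}{M}\Big\}\\
&\quad=\frac1{2M}\sum_x\bbE\,\min\Big\{1,\,\frac{\gamma\,p(e+g_x)}{2^m\,p(e)\,p(f)}\Big\},
\end{align*}
where the expectation is over the channel errors $(e,f)$. The ratio $p(e+g_x)/p(e)$ involves only the $w$ errors on block $x$. For every $x$, the second entry of the last minimum therefore has the distribution of $\gamma\,\Xi$. Since $\bbE\min\{1,\gamma\Xi\}\geq\Pr[\Xi\geq1/\gamma]$, we obtain
\be
S(\omega^{RB})\leq nH(P)-\tfrac12\Pr[\,\Xi\geq1/\gamma\,]+\gamma .
\label{eve}
\ee

4. Subtracting (\ref{eve}) from (\ref{bob}) proves the bound on $I_c$. By Lemma~\ref{outer} in Appendix B, outer P-CSS codes achieve every positive rate below $I_c$ per use of $\cN^{\otimes n}\circ\cJ$. Each such use takes $n$ uses of $\cN$, which gives the second claim.
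\end{proof}

\medskip

The lemma used in step 3 combines two known ideas. One is that a conditional entropy is bounded below through the error of the pretty good measurement~\cite{HW94}. The other is the Nussbaum-Szko{\l}a lower bound on the error of a quantum test~\cite{NS09,ANSV08}. We include a proof of the form we need.

\begin{lemma}\label{overlap}
Let $\{q_a,\ket{\psi_a}\}$ be a finite ensemble of unit vectors with average state $\omega$. Let $\{\ket y\}$ be an orthonormal basis, and let $\tau(y)\geq0$ have sum $\gamma$. Then
$$
H(q)-S(\omega)\geq\frac12\sum_{a,y}|\langle y|\psi_a\rangle|^2\min\{q_a,\tau(y)\}-\gamma .
$$
\end{lemma}

\begin{proof}
We may discard the indices with $q_a=0$. Each $\ket{\psi_a}$ then lies in the support of $\omega$, on which we take all inverses and logarithms. Define
$$
\Lambda_a=q_a\,\omega^{-1/2}\proj{\psi_a}\,\omega^{-1/2},\quad
c_a=\sqrt{q_a}\,\bra{\psi_a}\omega^{-1/2}\ket{\psi_a}.
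$$
Then $\Lambda_a\geq0$, $\sum_a\Lambda_a\leq I$ and $\bra{\psi_a}\Lambda_a\ket{\psi_a}=c_a^2$. Put $\eps=1-\sum_aq_ac_a^2$. Two applications of Jensen's inequality give
\begin{align}
H(q)-S(\omega)&=-2\sum_aq_a\bra{\psi_a}\log\big(\sqrt{q_a}\,\omega^{-1/2}\big)\ket{\psi_a}\nonumber\\
&\geq-\sum_aq_a\log c_a^2\nonumber\\
&\geq-\log(1-\eps)\;\geq\;\eps .
\label{guess}
\end{align}

It remains to bound $\eps$ from below. For all $a$ and $y$,
$$
\tfrac12|\langle y|\psi_a\rangle|^2\leq|\bra y\Lambda_a\ket{\psi_a}|^2+|\bra y(I-\Lambda_a)\ket{\psi_a}|^2 .
$$
Multiply by $\min\{q_a,\tau(y)\}$ and sum over $a$ and $y$. In the first term on the right we bound the minimum by $\tau(y)$ and use
$$
|\bra y\Lambda_a\ket{\psi_a}|^2\leq\bra y\Lambda_a^2\ket y\leq\bra y\Lambda_a\ket y .
$$
This term contributes at most $\gamma$. In the second term we bound the minimum by $q_a$ and use $(I-\Lambda_a)^2\leq I-\Lambda_a$. This term contributes at most $\sum_aq_a(1-c_a^2)=\eps$. Hence
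$$
\frac12\sum_{a,y}|\langle y|\psi_a\rangle|^2\min\{q_a,\tau(y)\}\leq\gamma+\eps,
$$
and (\ref{guess}) completes the proof.
\end{proof}

\section{Code performance on depolarizing and other Pauli channels}

We now choose $w$, $m$ and $\gamma$ so that $\Gamma>0$. For $0<t<1$ define the R\'enyi entropy and the Chernoff coefficient
$$
H_t(P)=\frac1{1-t}\log\sum_ep_e^t,\qquad
C_t(g)=\sum_ep_e^t\,p_{e+g}^{1-t}.
$$
The weighted arithmetic-geometric mean inequality shows that $C_t(g)\leq1$. In this notation, the known condition under which a single parity check beats hashing is $C_{1/2}(g)>\lambda_g^2$~\cite{Das26}. Our condition is the following.

\begin{thm}\label{criterion}
Suppose that for some $g\neq00$ and some $t\in[\frac12,1)$,
\be
H_t(P)>1\qquad\text{and}\qquad C_t(g)>|\lambda_g|^{2t}.
\label{cond}
\ee
Then for every sufficiently large $w$ there is an $m=O(w)$ such that the addressed code $(g,w,m)$ has $I_c>n[1-H(P)]$. In particular $Q(\cN)>1-H(P)$. If $H(P)\leq1$, concatenation with outer P-CSS codes achieves a rate strictly above the hashing bound.
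\end{thm}

\begin{proof}
We estimate the probability in (\ref{Gamma}) by the change of measure used in Cram\'er's theorem~\cite{DZ98}. Write
$$
\beta=1-t,\qquad C=C_t(g),\qquad D=2^{-\beta}\sum_fp_f^t .
$$
The first condition in (\ref{cond}) says that $D>1$. The second says that $C>0$ and that we can fix a number $\theta$ with
\be
-\frac{\ln C}{t}<\theta<-2\ln|\lambda_g| ,
\label{theta}
\ee
where the right side is $+\infty$ if $\lambda_g=0$. Since $C\leq1$, we have $\theta>0$. Set $\gamma=\exp(-\theta w)$.

1. Define the tilted distributions
$$
p'_e=p_e^t\,p_{e+g}^\beta/C,\qquad p''_f=2^{-\beta}p_f^t/D ,
$$
and the means, taken over their supports,
$$
\nu_1=\sum_ep'_e\ln\frac{p_{e+g}}{p_e},\qquad
\nu_2=\sum_fp''_f\ln\frac1{2p_f}.
$$
Since $t\geq\beta$, the inequality $p_e\geq p_{e+g}$ implies $p'_e\geq p'_{e+g}$. Pairing the terms $e$ and $e+g$ shows that $\nu_1\leq0$. Also
$$
\beta\nu_2-\ln D=\sum_fp''_f\ln\frac{p''_f}{p_f}\geq0 ,
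$$
so that $\nu_2>0$. We may therefore choose the positive integer
\be
m=\left\lceil\frac{(\theta-\nu_1)w+w^{2/3}}{\nu_2}\right\rceil=O(w).
\label{mchoice}
\ee

2. Let $\Pr'$ be the law under which the $e_i$ have distribution $p'$ and the $f_j$ have distribution $p''$, all independently. Under $\Pr'$, the variable $\ln\Xi$ is a sum of $O(w)$ independent bounded terms, so its variance is $O(w)$. By (\ref{mchoice}) its mean $w\nu_1+m\nu_2$ lies between $\theta w+w^{2/3}$ and $\theta w+w^{2/3}+\nu_2$. Put $\Delta=2w^{2/3}+\nu_2$. Chebyshev's inequality shows that for large $w$
\be
{\Pr}'[\,\theta w\leq\ln\Xi\leq\theta w+\Delta\,]\geq\tfrac12 .
\label{cheb}
\ee

3. On every outcome with $\Xi>0$, the original probability equals $C^wD^m\,\Xi^{-\beta}$ times the tilted probability. Using (\ref{cheb}) and $D>1$,
\begin{align*}
\Pr[\,\Xi\geq1/\gamma\,]&\geq\tfrac12\,C^w\exp[-\beta(\theta w+\Delta)]\\
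&=\tfrac12\,\gamma\,\exp[(\ln C+t\theta)w-\beta\Delta].
\end{align*}
The left inequality in (\ref{theta}) gives $\ln C+t\theta>0$, while $\Delta=o(w)$. The probability is therefore at least $4\gamma$ for large $w$. Substituting in (\ref{Gamma}),
\be
\Gamma\geq\exp(-\theta w)-m\lambda_g^{2w}.
\label{gain}
\ee
Since $m=O(w)$, the right inequality in (\ref{theta}) makes this positive for large $w$. The claims now follow from Theorem~\ref{finite}. When $H(P)>1$, the inequality $Q(\cN)>1-H(P)$ is trivial.
\end{proof}

\medskip

The two conditions in (\ref{cond}) have separate roles. The first concerns the address. It says that an atypically heavy error has more entropy than the $m$ address qubits can record. The second concerns the data. It says that the resulting saving, which can be made of order almost $C_t(g)^{w/t}$, outweighs Bob's loss of order $\lambda_g^{2w}$. For $t=\frac12$ this is more demanding than the single-check condition. The improvement comes from values of $t$ closer to one.

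Condition (\ref{cond}) survives the addition of further Pauli noise. Indeed, let $\tilde P$ be the convolution of $P$ with another distribution on $\bbZ_2^2$. Then $\tilde P$ is a mixture of translates of $P$, and $\sum_ep_e^t$, $C_t(g)$ and $|\lambda_g|$ are the same for all translates. The first two are concave functions of $P$, so they cannot decrease. The third is convex, so it cannot increase. For each of the two families below it is thus enough to check one noise level.

\begin{corollary}\label{depol}
For the depolarizing channel
$$
\cD_p(\rho)=(1-p)\rho+\frac p3\,(X\rho X+Y\rho Y+Z\rho Z)
$$
and every $p\in[0.151,\frac34]$,
$$
Q(\cD_p)>1-H(p,1-p)-p\log3 .
$$
\end{corollary}

\begin{proof}
Take $p=0.151$, $t=0.82$ and any $g\neq00$. The estimates in Appendix C give
\begin{align*}
\sum_ep_e^t&>1.13298>1.13289>2^{1-t},\\
C_t(g)&>0.6948>0.6917>\lambda_g^{2t}.
\end{align*}
So (\ref{cond}) holds. For $0.151\leq p\leq\frac34$, the channel $\cD_p$ is $\cD_{0.151}$ followed by another depolarizing channel, and (\ref{cond}) continues to hold.
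\end{proof}

\medskip

By Theorem~\ref{criterion}, for each $p\in[0.151,p_{\rm loc}]$ there is a blocklength at which the maximally mixed input fails to maximize the coherent information. This happens even though it is a strict local maximizer at all blocklengths~\cite{KF26,Das26}. Together with~\cite{Bhalerao26}, we obtain
$$
0.0444\leq\inf\{p:Q(\cD_p)>1-H(P)\}\leq0.151 .
$$

Our second example is the channel which applies $X$ and $Z$ independently, each with probability $q$. Its hashing bound vanishes at $q\approx0.1100$, and a single parity check is known to beat it for $q>0.1069\ldots$~\cite{Das26}.

\begin{corollary}\label{bb84}
For independent bit and phase flips with probability $q\in[0.09,\frac12]$, the quantum capacity is strictly larger than $1-2H(q,1-q)$.
\end{corollary}

\begin{proof}
Take $q=0.09$, $t=0.82$ and $\sigma_g=Z$. By Appendix C,
\begin{align*}
\sum_ep_e^t&>1.13292>1.13289>2^{1-t},\\
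C_t(g)&>0.7364>0.7222>\lambda_g^{2t}.
\end{align*}
Larger values of $q$ are obtained by adding Pauli noise.
\end{proof}

\medskip

Finally we consider the whole surface $H(P)=1$ on which the hashing bound vanishes. Improvements along this surface have been studied numerically in~\cite{SS07,FW08,BL21}. An argument of a different kind in~\cite{Bhalerao26} derives positive capacity from vanishing coherent information for blocks of depolarizing channels. Theorem~\ref{criterion} treats all Pauli channels at once.

\begin{corollary}\label{surface}
Let $H(P)=1$, and suppose $P$ has at least three nonzero entries. Then $Q(\cN)>0$, and the quantum capacity exceeds the hashing bound for all distributions in a neighbourhood of $P$.
\end{corollary}

\begin{proof}
The distribution $P$ is not uniform on its support, since its entropy would then be $\log3$ or $2$. Hence $H_t(P)>H(P)=1$ for all $t\in(0,1)$.

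If $P$ has full support, then $\lambda_g^2<1$ and $C_t(g)\to1$ as $t\to1$, for every $g\neq00$. Otherwise exactly one entry $p_{e_0}$ vanishes. Choose $g$ so that $y=p_{e_0+g}$ is the smallest nonzero entry, and note that $0<y\leq\frac13$. Then $|\lambda_g|=1-2y$ by (\ref{lambda}), and
$$
\lim_{t\to1}C_t(g)=1-y>(1-2y)^2 .
$$
In both cases (\ref{cond}) holds for some $t$ close to one. For fixed $t$ and $g$, all quantities in (\ref{cond}) are continuous in $P$. The condition therefore holds in a neighbourhood of $P$.
\end{proof}

\medskip

The channels with $H(P)=1$ left out of Corollary~\ref{surface} apply two Pauli operators with probability $\frac12$ each. They are completely dephasing up to a unitary, and their capacity is zero.

\section{Discussion}

We have shown that P-CSS codes, followed by an explicit addressing operation, communicate above the hashing bound at noise levels where no local perturbation of the maximally mixed input does so. For the depolarizing channel this moves the known onset of superadditivity from $0.1838$ to $0.151$.

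The result is a statement about capacity, and it has clear limitations as a coding scheme. The gain guaranteed by (\ref{gain}) is exponentially small in $w$, and the inner blocklength $w2^m+m$ is exponentially large, so the increase in rate is of no practical size. We also give no efficient decoder for the outer code. The decoding problem raised in~\cite{Luo08} is not addressed here.

The exact onset remains open. We do not know whether hashing is optimal for $0.0444<p<0.151$, or whether another inner code can improve on condition (\ref{cond}). Nor do we settle whether some stabilizer code beats hashing between $0.151$ and $p_{\rm loc}$. A converse for stabilizer codes at any point of that interval, combined with Corollary~\ref{depol}, would show that they fail to achieve the capacity of the depolarizing channel.

\appendix

\section{Decoupling and two-universal hashing}

Here we collect the standard results needed for the outer code.

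For unit vectors, $\|\psi-\varphi\|_1=2\sqrt{1-|\langle\psi|\varphi\rangle|^2}$, and the trace norm of a difference of states does not increase under channels. Uhlmann's theorem has the following consequence~\cite{NC00}. Suppose a pure state $\psi^{RBE}$, with $R$ consisting of $K$ qubits, satisfies
$$
\|\psi^{RE}-\pi_K\otimes\xi^E\|_1\leq\eps
$$
for some state $\xi$. Then there is a channel on $B$ which takes $\psi^{RB}$ to within $2\sqrt\eps$ of $\Phi_K$ in trace norm.

A random function $F$ with $j$ output bits is \emph{two-universal} if $\Pr[F(z)=F(z')]\leq2^{-j}$ whenever $z\neq z'$. Consider $\ell$ copies of a finite-dimensional state in which $Z$ is classical and $B$ and $E$ are quantum. Fix $\delta>0$, and let $F_\ell$ be a two-universal function of $Z^\ell$ with $j_\ell$ output bits, chosen independently of the state.

\emph{Compression with quantum side information}~\cite{DW03,RR12}. If $j_\ell\geq\ell[H(Z|B)+\delta]$, then $Z^\ell$ can be recovered by a measurement on $B^\ell$ which depends on $F_\ell$ and on $F_\ell(Z^\ell)$. The error probability, averaged over $F_\ell$, tends to zero as $\ell\to\infty$.

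\emph{Privacy amplification}~\cite{RK05}. If $j_\ell\leq\ell[H(Z|E)-\delta]$, consider the trace distance between the joint state of $F_\ell(Z^\ell)$ and $E^\ell$ and the product of the uniform distribution with the state of $E^\ell$. Its average over $F_\ell$ tends to zero as $\ell\to\infty$.

\section{The outer code}

The channel $\cN^{\otimes n}\circ\cJ$ need not be a Pauli channel, so the theorem of~\cite{Luo08} does not apply to it directly. It is known, however, that coherent private codes and CSS codes attain the coherent information in general~\cite{Devetak05,RB08}. For completeness we prove the version used in Theorem~\ref{finite}, following those works.

\begin{lemma}\label{outer}
Let $\cM$ be a channel on $k$ qubits, with coherent information $I_c$ at the input $\pi_k$. If $0<r<I_c$, there are P-CSS codes for $\cM^{\otimes\ell}$ which encode at least $r\ell$ qubits, with error tending to zero as $\ell\to\infty$.
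\end{lemma}

\begin{proof}
Send a uniformly random basis vector, with label $Z$, through an isometric extension of $\cM$ with outputs $B$ and $E$. Each conditional state on $BE$ is pure, so $I_c=H(Z|E)-H(Z|B)$. Choose $\delta>0$ with $r+3\delta<I_c$, and set
$$
L=k\ell,\quad L_1=\lceil\ell[H(Z|B)+\delta]\rceil,\quad L_2=\lceil r\ell\rceil .
$$
For large $\ell$ we have $L_1+L_2\leq\ell[H(Z|E)-\delta]\leq L$.

Let $T$ be a uniformly random invertible $L\times L$ binary matrix. Write $Tz=(a,s,b)$, where $a$ has $L_1$ bits and $s$ has $L_2$ bits. For $z\neq z'$ the vector $T(z-z')$ is uniform among the nonzero vectors, so $z\mapsto a$ and $z\mapsto(a,s)$ are both two-universal. By Appendix A we can fix $T$ with two properties:

(i) there are measurements $\{\Lambda^a_z\}_z$ on $B^\ell$ which recover $z$, given $a$, with average error $\eps_1$;

(ii) the state of $(a,s)$ and $E^\ell$ is within $\eps_2$ of the product of the uniform distribution and the state of $E^\ell$.

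\noindent Both $\eps_1$ and $\eps_2$ tend to zero.

Let $\ket{\phi_z}^{BE}$ be the output of the $\ell$ extensions on the input $\ket z$, and consider
$$
\ket\Psi=2^{-L/2}\sum_z\ket{Tz}^{R_1R_2R_3}\ket{\phi_z}^{BE},
$$
where $R_1,R_2,R_3$ hold $a,s,b$. Measure $R_1$ in the standard basis. Given the outcome $a$, apply the isometry $\sum_z\ket z^{B'}\otimes\sqrt{\Lambda^a_z}$ to $B$. Compare the result with the state in which $B'$ holds an exact copy of $z$. Their overlap is the conditional average of $\bra{\phi_z}\sqrt{\Lambda^a_z}\ket{\phi_z}$. This is at least the conditional probability of correct recovery, since $\sqrt{\Lambda^a_z}\geq\Lambda^a_z$. Tracing out $BB'$ and averaging over $a$, we find that the state of $R_1R_2R_3E$ is within $2\sqrt{2\eps_1}$ of the state in which all of $R_1R_2R_3$ has been measured in the standard basis.

Now measure $R_3$ in the conjugate basis, with outcome $c$. In the fully measured state, $c$ is uniform and independent of $R_1R_2E$, and (ii) applies to $R_1R_2E$. The actual state of $a$, $c$, $R_2$ and $E$ is therefore within
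$$
\eps=2\sqrt{2\eps_1}+\eps_2
$$
of a maximally mixed state tensored with $\Psi^E$. The pair $(a,c)$ is exactly uniform in both states. So for at least one pair, the conditional state of $R_2E$ is within $\eps$ of $\pi_{L_2}\otimes\Psi^E$.

This conditional state is the one obtained by encoding half of $\Phi_{L_2}$ with the codewords
$$
2^{-(L-L_1-L_2)/2}\sum_b(-1)^{c\cdot b}\,\ket{T^{-1}(a,s,b)}
$$
and sending it through the channel. Up to a fixed Pauli operator, these form the P-CSS code whose classical code is the kernel of $z\mapsto a$ and whose hash function is $z\mapsto s$. By Appendix A there is a decoder with error at most $2\sqrt\eps$.
\end{proof}

\section{Evaluating the criterion}

Throughout, $t=0.82=41/50$. Each bound on a power below is equivalent to an inequality between integer powers of rational numbers. We use $2^{0.18}<1.13289$ in both cases.

For the depolarizing channel with $p=0.151$, put $a=0.849$ and $b=0.151/3$. Then $\lambda_g=a-b$, and
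\begin{align*}
a^{0.82}&>0.87438,& b^{0.82}&>0.08620,\\
a^{0.18}&>0.9709,& b^{0.18}&>0.5838 .
\end{align*}
It follows that
\begin{align*}
\sum_ep_e^t&=a^{0.82}+3b^{0.82}>1.13298,\\
C_t(g)&=a^{0.82}b^{0.18}+a^{0.18}b^{0.82}+2b\\
&>0.51046+0.08369+0.10066>0.6948,
\end{align*}
while $\lambda_g^{2t}=(599/750)^{1.64}<0.6917$.

For independent flips with $q=0.09$ and $\sigma_g=Z$, put $a=0.91$ and $b=0.09$. Then $\lambda_g=a-b$, and
\begin{align*}
a^{0.82}&>0.92557,& b^{0.82}&>0.13882,\\
a^{0.18}&>0.9831,& b^{0.18}&>0.6482 .
\end{align*}
It follows that
\begin{align*}
\sum_ep_e^t&=(a^{0.82}+b^{0.82})^2>1.06439^2>1.13292,\\
C_t(g)&=a^{0.82}b^{0.18}+a^{0.18}b^{0.82}\\
&>0.59995+0.13647>0.7364,
\end{align*}
while $\lambda_g^{2t}=0.82^{1.64}<0.7222$.

\end{document}
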